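\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ev}{ev}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ws}{w_{\mathfrak{s}}}
\newcommand{\Ob}{\overline{\Omega}}

\title{The non-commutative open WDVV equations via an angle form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

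\begin{abstract}
We give a short proof of Kosloff's open WDVV equations for non-commutative
families of bounding cochains. We apply Stokes' theorem, on the ordinary moduli
spaces of disks and spheres, to the differential of the angle between two marked
points as seen from a third. The proof needs no geodesic operations, no tensor
potential and no homotopy on a cone complex, and it does not assume the
commutative case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The WDVV equations for rational curves come from the cross ratio of four marked
points. It maps a moduli space of stable maps to $\CP^1$, and its fibers over
$0$ and $\infty$ are homologous~\cite{KM}. For disks with boundary on a
Lagrangian $L$, analogous equations were proposed by Solomon and established in
arbitrary dimension by Solomon and Tukachinsky~\cite{ST24}. They constrain a
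superpotential built from a family of bounding cochains~\cite{FOOO}, in which a
variable $s$ of degree $1-\dim L$ keeps track of boundary constraints. When
$\dim L$ is even, a graded commutative coefficient ring kills $s^2$. For this
reason Kosloff and Solomon~\cite{KS} allow non-commutative coefficients, and
Kosloff~\cite[Theorem~1.1]{K} proved the open WDVV equations in that setting.

The existing proof has several layers. Solomon and Tukachinsky define operations
from three families of disks with a geodesic constraint and one family of
spheres with a cross-ratio constraint. They derive structure equations for these
operations and assemble them into a chain homotopy, which shows that the
derivatives of a tensor potential on a cone complex commute
\cite[Theorem~5]{ST24}. Kosloff carries the cone, the tensor potential and the
homotopy over to non-commutative coefficients, and reads the equations off a
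block decomposition. Geodesic operations are also used by Hirschi and
Hugtenburg~\cite[Theorem~3.27]{HH}, who remove the regularity hypotheses in the
commutative case.

Here we obtain the equations directly. They involve a bulk class $w$ and two
derivations $\partial_u,\partial_v$. Place the point carrying $w$ at the center
of the disk. Let $z_i,z_j$ be the points whose inputs are differentiated by
$\partial_u,\partial_v$; each may lie in the interior or on the boundary. We
apply Stokes' theorem with the weight
\[
 \vartheta=\frac1{2\pi}\,d\arg(z_i/z_j).
\]
The two residues of $\vartheta$ give the two terms that involve the closed
potential. When $z_i$ or $z_j$ escapes into a disk bubble, the Maurer--Cartan
equation turns the bubble into a scalar, and $\vartheta$ integrates to $\pm1$ as
the node runs around the boundary. This gives the other two terms. One
computation covers all positions of $z_i$ and $z_j$, and non-commutativity
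enters it only through the cyclic invariance of a trace.

The underlying geometry is due to Solomon and Tukachinsky. Their geodesic
spaces are level sets of our angle, and it is their idea to remove the
constraint at the node by means of the Maurer--Cartan equation and a forgetful
map. Related arguments for real curves, which lift relations from moduli spaces
of domains, appear in~\cite{GZ,C,CZ}. Deriving quadratic identities from angle
forms and Stokes' theorem is the method of Kontsevich~\cite{Ko}, used by
Shoikhet~\cite{Sh} on a disk with a marked center. Our contribution is to use an
angle form here, so that no constrained moduli spaces are needed, and to bypass
the cone.

Section~\ref{sec:integration} recalls the orientations of the moduli spaces and
introduces the angle form. Section~\ref{sec:structure} applies Stokes' theorem,
first without the angle form and then with it. Section~\ref{sec:wdvv} deduces
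the equations. No result of \cite{K} and no structure equation for geodesic
operations is used.

\subsection{Geometric setting and notation}\label{subsec:setting}

The setting is that of \cite[Section~1.2]{K}.

\subsubsection{Differential forms and curve classes}
Fix a closed symplectic manifold $(X,\omega)$ of dimension $2n>2$, a tame almost
complex structure, and a compact connected oriented Lagrangian $L$ with a
relative spin structure. The latter determines a class $\ws\in H^2(X;\Z/2)$. Let
$\Pi$ be the quotient of $H_2(X,L;\Z)$ by a subgroup on which area and Maslov
index vanish, and let $\varpi:H_2(X;\Z)\to\Pi$ be the natural map. For a form
$\eta$ on $X$, put
\[
 \ii(\eta)=(-1)^{|\eta|}\int_L\eta .
\]
The kernel of $\ii$ is a subcomplex, and we write
$\rho:H^*(\ker\ii)\to H^*(X;\R)$ for the natural map. Fix a graded subspace
$U\subset H^{\mathrm{even}}(X;\R)$ such that $W=\rho^{-1}(U)$ is even.
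Represent a homogeneous basis $w_a$ of $W$ by closed forms in $\ker\ii$. We
identify each element of $W$ with the resulting form.

\subsubsection{Coefficients}
Let $\Lambda$ be the Novikov ring of real series in symbols $T^\beta$, where
$\beta\in\Pi$ is zero or has positive area, with finitely many terms below each
area bound. The degree of $T^\beta$ is the Maslov index, which is even. Let
$\Lambda_c\subset\Lambda$ be the subring with exponents in the image of
$\varpi$. Take variables $t_a$ of degree $2-|w_a|$ and $s$ of degree $1-n$, and
set
\[
 Q=\Lambda_c[[t]],\qquad R=\Lambda[[t]][[s]],\qquad
 HH_0(R)=R/[R,R]_{\mathrm{gr}} .
\]
We do not impose $s^2=0$. Even elements of $R$ are central, so they act on
$HH_0(R)$. If $n$ is odd, then $HH_0(R)=R$. If $n$ is even, then $[s,x]=2sx$ for
odd $x$, and the commutators are exactly the series in $s^2,s^4,\dots$. In both
cases $Q\subset HH_0(R)$.

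The order of $T^\beta t^Is^j$ is $\omega(\beta)+|I|+j$, and tensor products are
completed with respect to it. By Gromov compactness, every sum below is finite
up to any given order. The ring $R_W$ of \cite{K} is a subring of $R$, and the
description of commutators shows that $HH_0(R_W)$ embeds in $HH_0(R)$. So we
lose nothing by working over $R$.

A pair $u=(\sum f_aw_a,x_u)\in(W\otimes Q)\oplus R$ defines a continuous
$\Lambda$-linear graded derivation by $\partial_ut_a=f_a$ and
$\partial_us=x_u$. Put $\overline u=\sum f_a\rho(w_a)$. We regard $w\in W$ as
the pair $(w,0)$.

Forms on $X$ have coefficients in $Q$. Forms on $L$ and on moduli spaces have
coefficients in $R$, and $|\xi|$ is the total degree. Products and $d$ follow
the Koszul rule, and fiber integration is linear over $R$ acting on the left.
\emph{Integrals over $L$ and over spaces of disks are taken in $HH_0(R)$.} Thus
the factors of an integrand can be rotated cyclically, with the Koszul sign.

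\subsubsection{Moduli spaces and operations}
Write $\M_{k,l}(\beta)$ for the space of stable disks with $k\ge0$ cyclically
ordered boundary points and $l$ interior points. Write $\M_{l+1}(A)$ for the
space of stable spheres with $l+1$ points. In unstable cases these spaces are
empty. Let $\ev_0$ be evaluation at the zeroth boundary point of a disk, or at
the zeroth point of a sphere, which we call the output.

As in \cite{K,ST24}, all stable maps are assumed regular, the moduli spaces are
smooth orbifolds (with corners for disks), and the maps $\ev_0$ are proper
submersions. We take the smooth structures to be the usual ones, given by
gluing charts. That is, the domain varies smoothly in a chart, and the smoothing
parameters of the interior nodes are part of a coordinate system. For real loci
of homogeneous varieties \cite[Example~1.5]{ST22}, such as the quadrics of
\cite{K}, this is the normal crossing property of the boundary
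divisor~\cite{FP}. The regularity of geodesic spaces, which is also assumed in
\cite{K}, is not needed. Remark~\ref{rem:geodesic} shows that it can be used in
place of gluing charts.

We suppress wedge signs and pullbacks by evaluation maps. The operations are
\begin{align*}
 \q_{k,l}(a_1,\dots,a_k;\eta_1,\dots,\eta_l)
 &=\delta_{k,1}\delta_{l,0}\,da_1
 +(-1)^{\epsilon}\sum_\beta T^\beta
 (\ev_0)_*(\eta_1\cdots\eta_l\,a_1\cdots a_k),\\
 \q_{-1,l}(\eta_1,\dots,\eta_l)
 &=\sum_\beta T^\beta\int_{\M_{0,l}(\beta)}\eta_1\cdots\eta_l,\\
 \q_{\emptyset,l}(\eta_1,\dots,\eta_l)
 &=\sum_A(-1)^{\ws(A)}T^{\varpi(A)}(\ev_0)_*(\eta_1\cdots\eta_l),
\end{align*}
where $\epsilon=1+\sum_jj(|a_j|+1)$. The first line uses $\M_{k+1,l}(\beta)$
and the last uses $\M_{l+1}(A)$. Put $\langle a,a'\rangle_L=(-1)^{|a'|}\int_Laa'$.
These formulas agree with the scalar extensions in \cite[Appendix~A]{K}. In
particular, for real forms $a_j$, moving the coefficients of
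$a_1r_1,\dots,a_kr_k$ out of $\q_{k,l}$ to the right gives the sign
$(-1)^{\sum_{i<j}|r_i|(|a_j|+1)}$ prescribed there.

\subsubsection{Bounding pairs}
Put $\gamma=\sum t_aw_a$. Let $b$ be a form on $L$ of degree one and positive
order. Then $(\gamma,b)$ is a \emph{bounding pair} if
\begin{equation}\label{eq:mc}
 \sum_{k,l}\frac1{l!}\,\q_{k,l}(b^{\otimes k};\gamma^{\otimes l})=c\cdot1
\end{equation}
for some $c\in R$ of degree two. It is \emph{separated} if $\int_Lb$ does not
depend on $t$. Set
\begin{align*}
 \q^{\gamma,b}_{-1,0}&=\sum_{k,l}
 \frac{\langle\q_{k,l}(b^{\otimes k};\gamma^{\otimes l}),b\rangle_L}{l!\,(k+1)}
 +\sum_l\frac1{l!}\,\q_{-1,l}(\gamma^{\otimes l}),\\
 \q^\gamma_{\emptyset,j}(\eta_1,\dots,\eta_j)
 &=\sum_l\frac1{l!}\,\q_{\emptyset,j+l}(\eta_1,\dots,\eta_j,\gamma^{\otimes l}).
\end{align*}

\subsubsection{The closed potential and quantum product}
The sphere spaces have no boundary, so the sphere operations are chain maps. On
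cohomology, $\q^\gamma_{\emptyset,2}$ induces a product $\star$ that depends
only on the class of $\gamma$. It is the big quantum product with bulk
deformations in $U$, pulled back along $\rho$. The third derivatives of the
closed potential, pulled back in the same way, form the symmetric
$Q$-trilinear tensor
\[
 \Phi_{xyz}=\int_X(x\star y)\smile z,\qquad x,y,z\in U\otimes Q .
\]

\subsection{Results}

\subsubsection{The enhanced superpotential}
Suppose first that $[L]=0$ in $H_n(X;\R)$, so that every closed form lies in
$\ker\ii$. Set $\Coker\ii=HH_0(R)$. Choose a graded linear functional $P_\R$ on
$H^*(\ker\ii)$ with $P_\R[d\alpha]=\ii(\alpha)$, and put $p(\eta)=P_\R[\eta]$
for closed $\eta$, extended $Q$-linearly. If $[L]\ne0$, set
$\Coker\ii=HH_0(R)/Q$, $P_\R=0$ and $p=0$. In both cases
\begin{equation}\label{eq:p}
 p(d\alpha)=\ii(\alpha)\qquad\text{in }\Coker\ii .
\end{equation}
The \emph{enhanced superpotential} is
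\[
 \Ob=\q^{\gamma,b}_{-1,0}+p(\q^\gamma_{\emptyset,0})\in\Coker\ii .
\]
This is the element $P\Psi$ of \cite{K}. Indeed, $\Psi$ is the sum of the
classes of $(0,-\q^{\gamma,b}_{-1,0})$ and $(\q^\gamma_{\emptyset,0},0)$, and
the splitting $P$ sends them, by its definition, to our two summands.

\subsubsection{Non-commutative open WDVV equations}
The hypotheses are the following.
\begin{enumerate}[label=\textup{(A.\arabic*)}]
\item $U$ contains $1$, the Poincar\'e pairing is nondegenerate on $U$, and $U$
spans a subalgebra of big quantum cohomology with bulk deformations in $U$.
\item $(\gamma,b)$ is a separated bounding pair.
\end{enumerate}
The map $\rho$ identifies $W\cap\ker P_\R$ with $U_L=\{x\in U:\ii(x)=0\}$.
Choose a basis $\{\Gamma_l\}_{l\in I_L}$ of $W\cap\ker P_\R$, and complete the
classes $\Delta_l=\rho(\Gamma_l)$ to a basis $\{\Delta_l\}_{l\in I_U}$ of $U$.
Let $(g^{lm})$ be the inverse of the Poincar\'e pairing in this basis, and write
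$\Ob_{uw}=\partial_u\partial_w\Ob$.

\begin{thm}[Kosloff {\cite[Theorem~1.1]{K}}]\label{thm:main}
Let $w\in W$, and let $u,v\in(W\otimes Q)\oplus R$ define homogeneous
derivations. Then $\partial_uc$ and $\partial_vc$ act on $\Coker\ii$, and in
$\Coker\ii$ we have
\begin{multline*}
 \sum_{l\in I_L,\,m\in I_U}\Ob_{u\Gamma_l}\,g^{lm}\,
 \Phi_{\Delta_m\overline w\,\overline v}-(\partial_uc)\cdot\Ob_{vw}\\
 =(-1)^{|\partial_u||\partial_v|}\Bigl(\sum_{l\in I_U,\,m\in I_L}
 \Phi_{\overline u\,\overline w\Delta_l}\,g^{lm}\,\Ob_{v\Gamma_m}
 -(\partial_vc)\cdot\Ob_{uw}\Bigr).
\end{multline*}
\end{thm}

\section{Integration over the moduli spaces}\label{sec:integration}

Until Section~\ref{subsec:odd}, the derivations $\partial_u$ and $\partial_v$
are even.

\subsection{Orientations}

We follow the conventions of \cite[Propositions~2.1 and~2.2]{ST22}. Thus
$f_*(f^*\alpha\,\xi)=\alpha\,f_*\xi$, fiber products are oriented so that
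integration over the second factor commutes with base change, and Stokes'
formula reads
\begin{equation}\label{eq:stokes}
 \int_Md\xi=(-1)^{\dim M+|\xi|+1}\int_{\partial M}\xi .
\end{equation}
The sign comes from moving $d$ past the coefficients. We use the following
standard facts about the ordinary moduli spaces; see \cite[Chapter~8]{FOOO},
\cite[Sections~2 and~3]{ST22} and, for (M3), also~\cite{ST24}.

\begin{enumerate}[label=\textup{(M\arabic*)}]
\item We have $\dim\M_{k,l}(\beta)\equiv n+k+1\pmod2$. Relabeling interior
points preserves the orientation, and a cyclic shift of the boundary labels
multiplies it by $(-1)^{k-1}$. The map forgetting an interior point has complex
oriented fibers, and $\M_{1,1}(0)=L$ as oriented manifolds.

\item The boundary of $\M_{k,l}(\beta)$ has faces of two kinds. A
\emph{splitting} face is, up to relabeling, a fiber product
\[
 \M_{k_1+1,l_1}(\beta_1)\times_L\M_{k_2+1,l_2}(\beta_2)
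\]
over the zeroth boundary points. If the other boundary points of the first disk
are numbered before those of the second, its boundary orientation is $(-1)^n$
times the fiber product orientation. A \emph{collapse} face occurs only for
$k=0$. It is $L\times_X\M_{l+1}(A)$ with $\varpi(A)=\beta$, and the
corresponding sign is $(-1)^{n+1+\ws(A)}$.

\item The maps with a sphere attached at an interior node form fiber products
\[
 \M_{k,l_1+1}(\beta_1)\times_X\M_{l_2+1}(A)
\]
of codimension two. The orientation induced by the complex smoothing parameter
is $(-1)^{\ws(A)}$ times the fiber product orientation.
\end{enumerate}

Conventions vary in the literature. The signs in (M2) are those with which
Stokes' formula gives the structure equations
\cite[Propositions~2.4 and~2.5]{ST22} adopted in \cite{K}. There, a bubble with
$k_2$ inputs, attached at the $i$th of $k_1$ inputs, has the sign
$(-1)^{n+i+k_2(k_1-i)}$. Taking $i=k_1$ and shifting the node to position zero
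gives the sign $(-1)^n$ above.

\subsection{Generating functions}

Since $b$ is odd, the sign $(-1)^\epsilon$ in
$\q_{k,l}(b^{\otimes k};\gamma^{\otimes l})$ is always $-1$. Define an even form
on $L$ by
\[
 \ee=\sum_{k,l,\beta}\frac{T^\beta}{l!}\,(\ev_0)_*(\gamma^lb^k).
\]
Then \eqref{eq:mc} and the definition of $\q^{\gamma,b}_{-1,0}$ become
\begin{gather}
 db-\ee=c,\label{eq:mc2}\\
 \q^{\gamma,b}_{-1,0}=-\frac12\int_Lb\,db
 +\sum_{k,l,\beta}\frac{T^\beta}{l!\max(k,1)}\int_{\M_{k,l}(\beta)}\gamma^lb^k .
 \label{eq:potential}
\end{gather}
A cyclic shift multiplies both the orientation and, modulo commutators, a
product of $k$ odd factors by $(-1)^{k-1}$. So the integrand does not depend on
the labeling. Since there are $l!\max(k,1)$ labelings, the sum counts each
unlabeled configuration once. In all such sums we may therefore compute the
contribution of a configuration with whichever labeling is convenient.

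Let $\N$ stand for all disks with one distinguished interior point, the
\emph{root}. Let $\N'$ stand for all disks with a root and a distinguished
boundary point $x$, labeled zero. Precisely,
\[
 \int_\N=\sum_{k,l,\beta}\frac{T^\beta}{l!\max(k,1)}\int_{\M_{k,l+1}(\beta)},
 \qquad
 \int_{\N'}=\sum_{k,l,\beta}\frac{T^\beta}{l!}\int_{\M_{k+1,l+1}(\beta)} .
\]
Write $\Theta=\gamma^lb^k$ for the product of the inputs at the undistinguished
points. A form $\eta$ on $X$ is inserted at the root, and $a(x)$ denotes a form
$a$ on $L$ inserted at $x$. Define $Q$-linear maps
\begin{align*}
 F(\eta)&=\int_\N\eta\,\Theta,&
 F_u(\eta)&=\int_\N\eta\,\partial_u\Theta,\\
 K\eta&=\q^\gamma_{\emptyset,1}(\eta),&
 K_u\eta&=\q^\gamma_{\emptyset,2}(\eta,\partial_u\gamma).
\end{align*}
The maps $K$ and $K_u$ preserve parity and commute with $d$. If $\eta$ has real
coefficients, then $F_u(\eta)=\partial_uF(\eta)$ and
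$K_u\eta=\partial_uK\eta$.

\begin{lm}\label{lm:derivative}
For $w\in W$, we have $\Ob_{uw}=F_u(w)+p(K_uw)$.
\end{lm}
\begin{proof}
Apply $\partial_w$ to \eqref{eq:potential}. Differentiating the copies of
$\gamma$ gives $F(w)$. Differentiating the copies of $b$ in the sum gives
$\int_L(\partial_wb)\,\ee$. The first term gives $-\int_L(\partial_wb)\,db$,
after an integration by parts. By \eqref{eq:mc2}, the last two contributions add
up to $-c\cdot\partial_w\int_Lb$, which vanishes because the pair is separated.
Also $\partial_w\q^\gamma_{\emptyset,0}=Kw$. Hence
$\partial_w\Ob=F(w)+p(Kw)$. Now apply $\partial_u$.
\end{proof}

\subsection{The angle form}

Let $i\neq j$ be two marked points other than the root, each interior or on the
boundary. Identify a smooth domain with the unit disk so that the root is at
$0$, let $z_i,z_j$ be the positions of $i,j$, and put
\[
 \chi_{ij}=z_i/z_j,\qquad
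 \vartheta_{ij}=\frac1{2\pi}\,d\arg\chi_{ij}=-\vartheta_{ji}.
\]
For spheres we use the same formulas, with the root at $0$ and the output at
$\infty$.

For a disk, $\chi_{ij}$ is the cross ratio of $i$, $j$, the root, and the mirror
image of the root on the doubled domain. So it extends to a smooth map from the
whole moduli space to $\CP^1$. On a splitting face it is computed on the disk
containing the root, with the node in place of any point of the other disk. On a
collapse face it is the corresponding function for spheres.

The function $\chi_{ij}$ vanishes exactly when an interior node separates the
root and $i$ from $j$ and the boundary (for spheres, from $j$ and the output).
Let $D_i$ be the disjoint union of the fiber products that parametrize such
maps, as in (M3). It is empty if $i$ is a boundary point. In the same way,
$\chi_{ij}^{-1}(\infty)$ is parametrized by $D_j$.

\begin{lm}\label{lm:residue}
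Let $\xi$ be a smooth form on a moduli space $M$ of disks. Then
$\vartheta_{ij}\xi$ is integrable on $M$ and on $\partial M$, and
\eqref{eq:stokes} holds for it if $d\vartheta_{ij}$ is read as integration over
$D_i$ minus integration over $D_j$. On a space of spheres,
$(\ev_0)_*(\vartheta_{ij}\xi)$ is smooth, and $d$ commutes with $(\ev_0)_*$
under the same rule.
\end{lm}
\begin{proof}
By a partition of unity, we may suppose that $\xi$ is supported in a small
chart. Away from $\chi_{ij}^{-1}\{0,\infty\}$, the form $\vartheta_{ij}$ is
smooth and closed. Near a zero of $\chi_{ij}$ we have
$\chi_{ij}=f\,q_1\cdots q_r$, where $f$ is smooth and nowhere zero and the
coordinates $q_a$ are the smoothing parameters of the separating nodes. So
$\vartheta_{ij}$ is a smooth closed form plus $\sum_ad\arg q_a/2\pi$. For each
summand, the assertion is the formula $d(d\arg q/2\pi)=\delta_0$ on $\C$, with
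the other coordinates as parameters. Near a pole, exchange $i$ and $j$.

For spheres, each nodal stratum is an iterated fiber product along the
submersions $\ev_0$, so $\ev_0$ is a submersion on it. We may thus take the
components of $\ev_0$ among the other coordinates, and the same argument
applies to the fiber integral.
\end{proof}

Let $\Theta^{ij}$ be obtained from $\Theta$ by applying $\partial_u$ to the
factor at $i$ and $\partial_v$ to the factor at $j$. Let $\Theta^{i\bullet}$ and
$\Theta^{\bullet j}$ be obtained by only the first or only the second of these
changes. Thus $\sum_i\Theta^{i\bullet}=\partial_u\Theta$ and
$\sum_j\Theta^{\bullet j}=\partial_v\Theta$. The next lemma evaluates the
integrals over $\N'$ in which $x$ has no input.

\begin{lm}\label{lm:forget}
Let $\alpha,\eta$ be forms on $X$ with $\eta$ even. With $i,j$ ranging over the
undistinguished points, we have
\begin{align*}
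 \int_{\N'}\alpha\,\Theta&=\int_L\alpha,&
 \int_{\N'}\sum_{i\ne j}\vartheta_{ij}\,\eta\,\Theta^{ij}&=0,\\
 \int_{\N'}\sum_j\vartheta_{xj}\,\eta\,\Theta^{\bullet j}&=-F_v(\eta),&
 \int_{\N'}\sum_i\vartheta_{ix}\,\eta\,\Theta^{i\bullet}&=F_u(\eta).
\end{align*}
\end{lm}
\begin{proof}
The map $\M_{k+1,l+1}(\beta)\to\M_{k,l+1}(\beta)$ that forgets $x$ exists
except for $\M_{1,1}(0)=L$. Over the locus of smooth domains, which has full
measure, its fiber is the arc from the last boundary point to the first, or the
whole circle if $k=0$. The first two integrands are pulled back by this map, so
their integrals vanish. The exception contributes $\int_L\alpha$ to the first
integral and nothing to the others.

Let $\mathfrak o$ be the orientation of $\M_{k,l+1}(\beta)$, and let $\varphi$
be a counterclockwise coordinate on the fiber. We claim that
$\M_{k+1,l+1}(\beta)$ has orientation $(-1)^{k+1}\mathfrak o\wedge d\varphi$. To
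see this, view it as the face $\M_{k+1,l+1}(\beta)\times_L\M_{1,1}(0)$ of
$\M_{k,l+2}(\beta)$ where an extra interior point reaches the boundary. By (M1),
the boundary orientation of this face is
$(-1)^{n+k+1}\mathfrak o\wedge d\varphi$. By (M2), it is $(-1)^n$ times the
orientation of $\M_{k+1,l+1}(\beta)$. The claim follows.

Let $\lambda_j$ be the integral of $\vartheta_{xj}$ over the counterclockwise
arc. Moving $\vartheta_{xj}$ to the right of $\eta\,\Theta^{\bullet j}$ costs
$(-1)^k$, so
\[
 \int_{\M_{k+1,l+1}(\beta)}\vartheta_{xj}\,\eta\,\Theta^{\bullet j}
 =-\int_{\M_{k,l+1}(\beta)}\lambda_j\,\eta\,\Theta^{\bullet j}.
\]
As the boundary labels are shifted, the arcs cover the circle once, and the
integrals $\lambda_j$ add up to $1$. So in the sum over $j$ we may replace
$\lambda_j$ by $1/\max(k,1)$. This proves the third formula. The fourth follows
from $\vartheta_{ix}=-\vartheta_{xi}$.
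\end{proof}

\begin{rem}\label{rem:geodesic}
Gluing charts serve only to prove Lemma~\ref{lm:residue}. Suppose instead, as in
\cite{K,ST24}, that the geodesic spaces are regular. That is, the closure $G$ of
the locus $\chi_{ij}<0$ is an orbifold with corners, bounded by
$G\cap\partial M$, $D_i$ and $D_j$, and for spheres $\ev_0|_G$ is a submersion.
Redefine $\vartheta_{ij}$ as the current of integration over $G$, co-oriented by
$d\arg\chi_{ij}$. Then Lemma~\ref{lm:residue} is Stokes' theorem on $G$. We use
only four other properties of $\vartheta_{ij}$: it is determined by $\chi_{ij}$,
it is antisymmetric in $i,j$, it vanishes on faces where $\chi_{ij}=1$, and it
has integral one as $i$ runs around the boundary. All four still hold, so our
proof applies unchanged under this hypothesis too. The advantage of the angle
form is that it is not affected by the points where $G$ looks like the singular
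set $\{q_1q_2\in\R_{\le0}\}$; compare the discussion of resolutions
in~\cite[Section~3]{HH}.
\end{rem}

\section{Structure equations}\label{sec:structure}

The first equation is a deformed case of \cite[Proposition~2.5]{ST22}; see also
\cite[Section~5.2]{K}. We prove it here, since the same computation gives the
second.

\begin{prop}\label{prop:one}
For every form $\alpha$ on $X$, we have in $HH_0(R)$
\[
 F(d\alpha)+c\cdot\ii(\alpha)+\ii(K\alpha)=0 .
\]
\end{prop}
\begin{proof}
Apply \eqref{eq:stokes} to $\alpha\,\Theta$ on $\N$, with $\alpha$ homogeneous.
By (M1), the sign in \eqref{eq:stokes} is $(-1)^{n+|\alpha|}$. In each term of
$d\Theta$, call the differentiated boundary point $x$ and label it first. This
gives
\[
 \int_\N d(\alpha\,\Theta)=F(d\alpha)+(-1)^{|\alpha|}\int_{\N'}\alpha\;db(x)\,\Theta .
\]
On a splitting face, take the first disk in (M2) to be the one with the root,
and call its node $x$. Integrating over all possible second disks produces the
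input $\ee$ at $x$. It appears as the last factor, but it is even and can be
rotated to the front. Adding the collapse faces, we obtain
\[
 \int_{\partial\N}\alpha\,\Theta
 =(-1)^n\int_{\N'}\alpha\;\ee(x)\,\Theta+(-1)^{n+1}\int_LK\alpha .
\]
Therefore
\begin{equation}\label{eq:master}
 F(d\alpha)=-(-1)^{|\alpha|}
 \Bigl(\int_{\N'}\alpha\;(db-\ee)(x)\,\Theta+\int_LK\alpha\Bigr).
\end{equation}
By \eqref{eq:mc2} and Lemma~\ref{lm:forget}, the first integral is
$c\cdot\int_L\alpha$.
\end{proof}

\begin{prop}\label{prop:two}
For every closed even form $\eta$ on $X$, there is an odd form $h$ on $X$ such
that
\begin{gather}
 dh=K_vK_u\eta-K_uK_v\eta,\label{eq:spheres}\\
 F_u(K_v\eta)-(\partial_uc)\cdot F_v(\eta)
 -F_v(K_u\eta)+(\partial_vc)\cdot F_u(\eta)=\ii(h).\label{eq:disks}
\end{gather}
\end{prop}
\begin{proof}
On $\M_{l+4}(A)$, insert $\eta$ at the root and
$\partial_u\gamma,\partial_v\gamma$ at two points $i,j$, and put
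\[
 h=\sum_{A,l}\frac{(-1)^{\ws(A)}T^{\varpi(A)}}{l!}\,
 (\ev_0)_*\bigl(\vartheta_{ij}\,\eta\;\partial_u\gamma\;\partial_v\gamma\;\gamma^l\bigr).
\]
All inputs are closed, so by Lemma~\ref{lm:residue} only $D_i$ and $D_j$
contribute to $dh$. On $D_i$, the sphere with the root and $i$ produces
$K_u\eta$, which is fed into the sphere with $j$ and the output. This gives
$K_vK_u\eta$. Likewise $D_j$ gives $K_uK_v\eta$, which proves
\eqref{eq:spheres}.

Next apply Stokes' formula to $\sum_{i\ne j}\vartheta_{ij}\,\eta\,\Theta^{ij}$
on $\N$. The interior inputs are still closed and even, and the boundary inputs
are still odd. So the computation leading to \eqref{eq:master} applies, with the
odd form $\vartheta_{ij}\eta$ in place of $\alpha$, and the sign in front of the
parentheses is $+1$. We identify the three terms of \eqref{eq:master} in turn.

The left side is now the contribution of $d\vartheta_{ij}$. By (M3), on $D_i$
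the spheres produce $K_u\eta$ at the node, which becomes the root of a disk
carrying $j$. The divisor $D_j$ is symmetric. So the left side is
$F_v(K_u\eta)-F_u(K_v\eta)$.

The collapse term is $\int_Lh=-\ii(h)$.

The remaining term is an integral over $\N'$, in which $x$ is either a boundary
point whose input is hit by $d$, or the node of a splitting face. Say that $x$
\emph{absorbs} a marked point if it is that point, in the first case, or if that
point lies on the second disk, in the second case. If $x$ absorbs both $i$ and
$j$, then $\chi_{ij}=1$ on the whole face, and there is no contribution. If $x$
absorbs $i$ alone, then the angle form is $\vartheta_{xj}$. The input at $x$ is
then $d\partial_ub$ in the first case and, after summing over the second disk and
the choice of $i$ on it, $-\partial_u\ee$ in the second. These add up to
$\partial_uc$ by \eqref{eq:mc2}. The other possibilities are analogous, and
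Lemma~\ref{lm:forget} evaluates each of them:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 x\text{ absorbs}&\text{input at }x&\text{angle form}&\text{contribution}\\ \hline
 \text{neither}&db-\ee=c&\vartheta_{ij}&0\\
 i&\partial_u(db-\ee)=\partial_uc&\vartheta_{xj}&-(\partial_uc)\cdot F_v(\eta)\\
 j&\partial_v(db-\ee)=\partial_vc&\vartheta_{ix}&(\partial_vc)\cdot F_u(\eta)
\end{array}
\]
The scalars in the second column are even, hence central, and so come out of the
integrals. Altogether,
\[
 F_v(K_u\eta)-F_u(K_v\eta)
 =-(\partial_uc)\cdot F_v(\eta)+(\partial_vc)\cdot F_u(\eta)-\ii(h),
\]
which is \eqref{eq:disks}.
\end{proof}

\section{Open WDVV}\label{sec:wdvv}

Put $r_v^l=\sum_{m\in I_U}g^{lm}\Phi_{\Delta_m\overline w\,\overline v}\in Q$,
and write
\[
 E(u,v)=\sum_{l\in I_L}r_v^l\,\Ob_{u\Gamma_l}-(\partial_uc)\cdot\Ob_{vw}.
\]
Since $g$ and $\Phi$ are symmetric, Theorem~\ref{thm:main} states that
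$E(u,v)=(-1)^{|\partial_u||\partial_v|}E(v,u)$.

\subsection{Even derivations}

\begin{lm}\label{lm:coker}
Multiplication by $\partial_uc$ is well defined on $\Coker\ii$. Moreover, for
some form $\alpha$,
\begin{equation}\label{eq:expand}
 K_vw=\sum_{l\in I_L}r_v^l\,\Gamma_l+d\alpha .
\end{equation}
\end{lm}
\begin{proof}
The first claim is clear if $[L]=0$. Otherwise, choose a closed real form $\eta$
with $\ii(\eta)=1$. By Proposition~\ref{prop:one}, the class of $c$ in $HH_0(R)$
is $-\ii(K\eta)\in Q$. So the class of $\partial_uc$ also lies in $Q$, and
multiplication by $\partial_uc$ preserves $Q\subset HH_0(R)$.

Since $dw=0$ and $\ii(w)=0$, Proposition~\ref{prop:one} gives $\ii(Kw)=0$.
Applying $\partial_v$ gives $\ii(K_vw)=0$. The class of $K_vw$ is
$\overline w\star\overline v$, which lies in $U\otimes Q$ by (A.1), and hence in
$U_L\otimes Q$. Pairing with the classes $\Delta_m$ shows that its coordinates
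are the $r_v^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for even derivations]
For closed $\eta$, put $Z_u(\eta)=F_u(\eta)+p(K_u\eta)\in\Coker\ii$. By
Lemma~\ref{lm:derivative}, $Z_u(\Gamma_l)=\Ob_{u\Gamma_l}$. To evaluate $Z_u$ on
exact forms, apply $\partial_u$ to Proposition~\ref{prop:one} for real $\alpha$,
and extend $Q$-linearly:
\[
 F_u(d\alpha)+(\partial_uc)\cdot\ii(\alpha)+\ii(K_u\alpha)=0 .
\]
Since $K_u$ commutes with $d$, equation~\eqref{eq:p} turns this into
$Z_u(d\alpha)=-(\partial_uc)\cdot p(d\alpha)$. Now apply $Z_u$ to
\eqref{eq:expand}. As $p(\Gamma_l)=0$, we have $p(d\alpha)=p(K_vw)$, and so
\[
 Z_u(K_vw)=\sum_{l\in I_L}r_v^l\,\Ob_{u\Gamma_l}-(\partial_uc)\cdot p(K_vw).
\]
Since $\Ob_{vw}=F_v(w)+p(K_vw)$, it follows that
\[
 E(u,v)=F_u(K_vw)-(\partial_uc)\cdot F_v(w)+p(K_uK_vw).
\]
Exchange $u$ and $v$ and subtract. Proposition~\ref{prop:two} with $\eta=w$,
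followed by \eqref{eq:p}, gives
\[
 E(u,v)-E(v,u)=\ii(h)-p(dh)=0 .\qedhere
\]
\end{proof}

\subsection{Odd derivations}\label{subsec:odd}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Suppose that $\partial_u$ is odd and nonzero. Then $s$ is odd, $x_u$ is even,
and $\partial_ut_a=0$ because $Q$ is even. Thus $\overline u=0$ and
$\partial_u(s^2)=x_us-sx_u=0$. So $\partial_u$ kills all even elements of $R$,
including $c$, and commutes with multiplication by them. If $\partial_v$ is also
odd, then every term of the equation vanishes.

By symmetry, it remains to treat even $\partial_v$. Let $\mathcal E$ be the even
derivation defined by the pair $(0,s)$, which multiplies $s^j$ by $j$. The even
case, applied to $\mathcal E$ and $\partial_v$, reads
\begin{equation}\label{eq:euler}
 \sum_{l\in I_L}r_v^l\,\mathcal E\partial_{\Gamma_l}\Ob
 -(\mathcal Ec)\cdot\Ob_{vw}=-(\partial_vc)\cdot\mathcal E\partial_w\Ob .
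\end{equation}
On $\Coker\ii$, the derivation $\partial_u$ kills $s^j$ for every $j\ne1$.
Indeed, $\partial_us^j=0$ for even $j$, and for odd $j\ge3$ the element
$\partial_us^j=s^{j-1}x_u$ is a commutator. Hence
$\partial_u\mathcal E=\partial_u$ on $\Coker\ii$. Also $\mathcal Ec$ is
divisible by $s^2$, because $c$ is even, so $\partial_u$ kills the middle term
of \eqref{eq:euler}. Applying $\partial_u$ to \eqref{eq:euler} therefore gives
\[
 \sum_{l\in I_L}r_v^l\,\Ob_{u\Gamma_l}=-(\partial_vc)\cdot\Ob_{uw}.
\]
Since $\overline u=0$ and $\partial_uc=0$, this is $E(u,v)=E(v,u)$.
\end{proof}

\end{document}
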